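\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A generic Torelli theorem for the stable norm]{A generic Torelli theorem for the stable norm of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable norm of a closed hyperbolic surface measures the least length of a real cycle in a given homology class. We prove that, outside a null set, a surface is determined by this norm up to finitely many possibilities if and only if the norm is not an $\ell^1$-sum. The surface is then determined uniquely if the genus is two, or if the extreme points of the unit ball are somewhere dense in the unit sphere.
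\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, let $\T$ be its Teichm\"uller space, and put $H=H_1(S;\R)$. Each hyperbolic structure $X\in\T$ defines a \textbf{stable norm} on $H$ by
$$
\|h\|_X=\inf\Big\{\sum_i|r_i|\,\ell_X(\gamma_i)\ :\ \sum_i r_i[\gamma_i]=h\Big\},
$$
where the $\gamma_i$ are closed geodesics, $\ell_X$ denotes length and the $r_i$ are real numbers. With this norm, $H/H_1(S;\Z)$ is a flat Finsler torus, a metric counterpart of the Jacobian. The Torelli problem is to decide whether this torus determines $X$.

An \textbf{equivalence} from $X$ to $Y$ is a linear isometry $\Phi\colon(H,\|\cdot\|_X)\to(H,\|\cdot\|_Y)$ mapping $H_1(S;\Z)$ onto itself. It is not required to preserve the intersection form. When there is one, we say that $X$ and $Y$ have the \textbf{same stable norm}.

The stable norm \textbf{splits} if $H=P\oplus P'$ for two nonzero subspaces such that $\|p+p'\|=\|p\|+\|p'\|$ for all $p\in P$ and $p'\in P'$. This happens when $X$ has a very short separating geodesic, and a twist along that geodesic then leaves the norm unchanged. Our first result says that, almost everywhere and up to finite ambiguity, splitting is the only obstruction.

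\begin{thmA}
For almost every $X\in\T$, the hyperbolic surfaces having the same stable norm as $X$ form finitely many isometry classes if and only if the stable norm of $X$ does not split.
\end{thmA}

In the split case we find uncountably many isometry classes. No genericity assumption is made on the surfaces to which $X$ is compared.

The known rigidity results concern tori. Bangert \cite{ban} showed that a Riemannian $2$-torus with Euclidean stable norm is flat; see \cite{mns,ngu} for recent work in higher dimensions. On a once-punctured hyperbolic torus, the norm studied by McShane and Rivin \cite{mr} records the length of every simple closed geodesic, and so determines the surface. In higher genus, a homology class may contain infinitely many simple closed geodesics, and the norm does not say which curves it measures. The shape of the unit ball has been studied by Massart \cite{mas}, and surfaces with thin separating necks by Massart and Parlier \cite{mp}. We know of no earlier positive result on the Torelli problem for these surfaces. The form of our statements follows Wolpert's theorem on the length spectrum \cite{wol}.

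The finite ambiguity disappears under a condition that can be read on the unit ball.

\begin{thmB}
The following holds for almost every $X\in\T$. If the extreme points of the unit ball of $\|\cdot\|_X$ are dense in some nonempty open subset of the unit sphere, then every equivalence from $X$ to any $Y\in\T$ is induced, up to sign, by an isometry from $X$ to $Y$.
\end{thmB}

In every genus this condition holds on a set of positive measure. In genus two it is almost everywhere equivalent to the absence of splitting, which gives a complete generic answer.

\begin{cor}
Almost every hyperbolic surface of genus two is determined up to isometry by its stable norm if and only if this norm does not split.
\end{cor}

We do not treat the exceptional null set. For $g\geq3$, when the norm does not split but the extreme points are nowhere dense, we prove finiteness only, not uniqueness.

\section{Preliminaries}

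Write $X=\mathbb H^2/\Gamma$. We omit the subscript $X$ when the surface is understood. A class in $H$ is \textbf{totally irrational} if it lies in no proper rational subspace.

We use the following facts from \cite{mat,mas,bm}. The norm $\|h\|$ is the least mass of a measure on $T^1X$ which is invariant under the geodesic flow and has homology class $h$. A measure realizing this minimum is an oriented measured geodesic lamination, called a \textbf{minimizer} of $h$. Every integral class has a minimizer which is a multicurve with integer weights. By the triangle inequality, any union of components of a minimizer is a minimizer.

Let $c\in H^*$ satisfy $c\leq\|\cdot\|$. A \textbf{calibration} of period $c$ is a $1$-Lipschitz function $f\colon\mathbb H^2\to\R$ such that $f(\eta z)=f(z)+c(\eta)$ for all $\eta\in\Gamma$. One example is $f(z)=\inf_\eta\big(d(z,\eta z_0)+c(\eta)\big)$. Two complete geodesics along which $f$ increases at unit speed cannot cross, since one could cut the corner. These geodesics therefore project to an oriented lamination $\Lambda_f$ of $X$; compare \cite{flm}. A nonempty sublamination of some $\Lambda_f$ is said to be \textbf{calibrated}. Integrating the increments of $f$ gives two properties.
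\begin{enumerate}
\item[(C1)] An oriented measured lamination $\mu$ satisfies $c([\mu])=\ell(\mu)$ if and only if it is supported in $\Lambda_f$. In particular, the support of a nonzero minimizer is calibrated.
\item[(C2)] If $\mu_n$ are multicurves with integer weights and $\ell(\mu_n)-c([\mu_n])\to0$, then $\mu_n$ eventually lies in any given neighbourhood of $\Lambda_f$ in $T^1X$.
\end{enumerate}
By the Arzel\`a--Ascoli theorem, the calibrated laminations form a compact set for the Hausdorff topology on closed subsets of $T^1X$.

Let $\Lambda$ be calibrated by $f$. A spike of $X\setminus\Lambda$ is \textbf{forward} if its two sides run towards it, and \textbf{backward} otherwise. Take a train track neighbourhood $U$ of $\Lambda$ whose complement is obtained from $X\setminus\Lambda$ by truncating the spikes and pushing the boundary slightly inwards. The cusps of $\partial U$ correspond to the spikes. We call $U$ \textbf{thin} if
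\begin{itemize}
\item its ties are so short, compared with its branches, that $f$ increases along every path running forward through a whole branch;
\item the total increment of $f$ is positive along every embedded arc of $\partial U$ going from a backward cusp to a forward cusp.
\end{itemize}
Truncating the spikes far enough produces thin neighbourhoods. Since the track is oriented, its systems of real weights are the elements of $H_1(U;\R)$. The map $H_1(U;\R)\to H$ is injective if $X\setminus\Lambda$ is connected.

Finally, we recall a property of interval exchanges \cite{rau,masur,vee}.
\begin{enumerate}
\item[(R)] For an irreducible permutation and almost every length vector, the nested simplicial cones produced by Rauzy induction shrink to the ray of that vector. Infinitely many of the permutations encountered have a letter which is first in the top row and last in the bottom row.
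\end{enumerate}
The edges of these cones correspond to the simple loops that go once through a band of the suspension.

\section{Separating laminations and chambers of the stable norm}

Let $\B\subset\T$ be the set of surfaces having a calibrated lamination with disconnected complement. In this section we show that $\B$ is negligible, and we describe the minimizers of the surfaces outside it.

\begin{proposition}\label{pr:null}
The set $\B$ has measure zero.
\end{proposition}

The proof plays a polynomial count against an exponential estimate, as in \cite{bs} and \cite[\S10]{thu}.

\begin{proof}
Let $\Lambda$ be an oriented lamination and $\Omega$ a component of its complement. Truncate the spikes of $\Omega$ by horocyclic arcs. Let $r_\Omega(X)$ be the sum of the lengths of the geodesic sides of the truncated region, each counted with the sign $+$ or $-$ according as its orientation agrees with the boundary orientation or not. The two sides of a spike have opposite signs, so $r_\Omega(X)$ does not depend on the truncation.

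If $\Lambda$ is calibrated on $X$, then $r_\Omega(X)=0$. Indeed, the total increment of the calibration along the truncated boundary is zero, and the horocyclic arcs can be made arbitrarily short.

Suppose now that $\Omega$ is not the only component of the complement. We claim that the function $r_\Omega$ has no critical point on $\T$. To a short positively transverse arc, assign the difference between the values of the indicator function of $\Omega$ at its endpoints. This defines a nonzero transverse cocycle $w$. Its length in the sense of \cite{bon} is $\pm r_\Omega(X)$: this length is the integral, over the cycle defined by $w$ in a track neighbourhood, of a closed form which is arc length along the leaves and vanishes along the horocyclic arcs, and that cycle is the truncated boundary of $\Omega$ up to sign. Complete $\Lambda$ to a maximal lamination. By \cite[Theorems A and E]{bon}, the length of $w$ is the Thurston pairing of $w$ with the shear cocycle of $X$. The shear cocycle is a global analytic chart on $\T$, and the pairing is nondegenerate \cite{bon,sb}. So $r_\Omega$ is a nonzero linear function in this chart, which proves the claim.

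Choose lifts $\xi_1,\dots,\xi_m\in\partial\pi_1(S)$ of the spikes of $\Omega$. Each infinite side of $\Omega$ lifts to a geodesic joining some $\xi_i$ to a translate of some $\xi_j$. Hence $r_\Omega(X)=r(X,\xi)$, where $r$ is one of countably many smooth expressions in the holonomy of $X$ and in the positions of the $\xi_i$ on the circle at infinity of $X$. By quasiconformal theory \cite{ab}, $r$ is locally uniformly H\"older in $\xi$, and it is differentiable in $X$ with a jointly continuous derivative.

Each $\xi_i$ is an endpoint of a lift of a simple complete geodesic. Birman and Series \cite{bs} show that those lifts which meet a given compact set are covered by polynomially many, in $n$, sets of diameter exponentially small in $n$. The tuples $\xi$ that occur therefore lie in countably many sets of upper box dimension zero.

It now suffices to consider a small ball $D\subset\T$ and a set $\mathcal K$ of tuples, of upper box dimension zero, such that one partial derivative of $r$ in $X$ is bounded away from zero on $D\times\mathcal K$. Cover $\mathcal K$ by $\delta^{-o(1)}$ balls of radius $\delta$ centred in $\mathcal K$. If $r(X,\xi)=0$ for some $\xi$ in the ball centred at $\xi_0$, then $|r(X,\xi_0)|\leq C\delta^\alpha$, where $\alpha>0$ is the H\"older exponent. This confines $X$ to a set of measure $O(\delta^\alpha)$. We sum over the balls and let $\delta$ tend to zero.
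\end{proof}

For the rest of the section, let $X\notin\B$. All minimizers of a class $h\neq0$ are supported in one lamination $\Lambda_f$, and the weights on a neighbourhood of $\Lambda_f$ are determined by their homology class. Thus $h$ has a unique minimizer $\lambda(h)$. It follows that the class of a minimizing closed geodesic lies on the ray through an extreme point of the unit ball.

A thin neighbourhood $U$ of a calibrated lamination is a \textbf{chart} if $H_1(U;\R)\to H$ is an isomorphism, and if there is a nonempty open set of classes $h$ for which $\lambda(h)$ is carried by $U$ with positive weights. The largest such open set is the \textbf{chamber} $\cO(U)$. The homology groups $V_j$ of the components $U_j$ of $U$ are the \textbf{pieces} of $U$. They are rational, mutually orthogonal for the intersection form, and $H=\bigoplus V_j$. Each $V_j$ is therefore symplectic, so each $U_j$ has a single boundary component.

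\begin{proposition}\label{pr:chambers}
There are finitely many charts whose chambers have closures covering $H$.
\end{proposition}

\begin{proof}
Choose a thin neighbourhood of each calibrated lamination. It carries all nearby calibrated laminations, and these pass through all of its branches. By compactness, finitely many neighbourhoods $U$ suffice to carry every nonzero minimizer with positive weights. Keep those which carry in this way the minimizer of a totally irrational class. For them, $H_1(U;\R)\to H$ is an isomorphism, and the weight of each branch is a nonzero linear form on $H$.

The set of $h$ for which $U$ carries $\lambda(h)$ is closed, by continuity of length, and its interior is $\cO(U)$, possibly empty. These finitely many closed sets contain all totally irrational classes, so they cover $H$. The closures of their interiors then cover $H$ as well.
\end{proof}

\begin{lemma}\label{le:iet}
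Let $U$ be a chart.
\begin{enumerate}
\item If $h\in\cO(U)$ is totally irrational, the part of $\lambda(h)$ carried by $U_j$ is the suspension of an irreducible exchange of $\dim V_j$ intervals, whose bands form a basis of $V_j$.
\item The rays spanned by minimizing closed geodesics are dense in an open cone of each piece $V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of $h$ define an oriented measured foliation of $U_j$. Suppose that an interior singular leaf joins two cusps. It runs from a forward cusp to a backward one. Close it up by an arc of the connected boundary $\partial U_j$. The resulting loop has transverse measure zero, so its class is orthogonal to $h$, and hence is zero. But, by thinness, the calibration has positive increment along this loop, a contradiction.

The foliation thus has no saddle connection. As $U_j$ is not an annulus, it is minimal. Cutting along the singular leaves until they reach a fixed tie does not change the homotopy type of $U_j$, and presents it as the suspension of the first return map. This proves (1).

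Let $h=\sum h_j$ be the decomposition into pieces. For almost every $h\in\cO(U)$, property (R) provides simple loops carried by $U_j$ whose classes converge projectively to $h_j$. Replacing $h_j$ by a nearby multiple of such a class, we stay in $\cO(U)$. The loop is then a component of a minimizer, which proves (2).
\end{proof}

If $U$ is disconnected, $\cO(U)$ contains no extreme point. Hence \emph{the extreme points are somewhere dense in the unit sphere if and only if there is a connected chart}. In that case the norm does not split, because the extreme points of an $\ell^1$-sum lie in the summands.

\section{Splitting and the lengths of minimizing geodesics}

We now show that a norm which does not split sees as many independent lengths as possible. Recall that $\mathrm{Hom}(\pi_1(S),\mathrm{SL}_2(\mathbb C))$ is irreducible \cite{rbc}. The character variety is therefore irreducible. It is defined over $\Q$ and has dimension $6g-6$.

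\begin{proposition}\label{pr:rank}
Let $X\notin\B$ have a stable norm which does not split. Then there are $6g-6$ minimizing closed geodesics whose trace functions are algebraically independent on the character variety.
\end{proposition}

Fix finitely many charts as in Proposition \ref{pr:chambers}. Form a graph whose vertices are all their pieces, two pieces being joined when their intersection has dimension at least two.

\begin{lemma}\label{le:graph}
If this graph is disconnected, then the stable norm splits.
\end{lemma}

\begin{proof}
Call two charts adjacent if the closures of their chambers share a class lying in at most one rational hyperplane. Such classes form the complement of countably many subspaces of codimension two, which is connected. Any two of our charts are therefore linked by a chain of adjacent ones.

Let $U$ and $U'$ be adjacent at $h$, with pieces $V_i$ and $V'_j$. We claim that $E=\bigoplus_{i,j}V_i\cap V'_j$ is all of $H$. Each minimal component of $\lambda(h)$ is carried by one component of $U$ and by one component of $U'$. Hence $h\in E$, and the rational subspace $E$ has codimension at most one.

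Suppose that $E$ is a hyperplane. Its radical is a line contained in one summand, say $V_1\cap V'_1$, and the sum $F$ of the other summands is symplectic. For $i\neq1$, the space $V_i$ is orthogonal to the radical, so it lies in $E$, and hence in $F$. The same holds for $V'_j$ with $j\neq1$. Then $F^\perp\subset V_1\cap V'_1$ and $H=F\oplus F^\perp\subset E$, a contradiction. The claim is proved.

Every $V_i\cap V'_j$ is therefore symplectic, and has dimension at least two if it is nonzero. Fix a component of the graph, and let $P(U)$ be the sum of the pieces of $U$ belonging to it. We have just shown that $P(U)=P(U')$ for adjacent charts. So $P=P(U)$ does not depend on $U$, and it is neither $0$ nor $H$. For $h=p+p'$ in a chamber, with $p\in P$ and $p'\in P^\perp$, the minimizer $\lambda(h)$ is the union of two laminations of classes $p$ and $p'$. Thus $\|h\|=\|p\|+\|p'\|$, and this extends to $H$ by continuity.
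\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rank}]
We compute the leading terms of the traces at the trivial representation, where the representation variety is modelled on a quadratic cone \cite{gm}. Let $(\alpha_i,\alpha'_i)$ be standard generators of $\pi_1(S)$. Identify $\mathfrak{su}(2)$ with Euclidean $\R^3$ by $|v|^2=\det v$. For a linear map $A\colon H\to\mathfrak{su}(2)$, put
$$
m(A)=\sum_{i=1}^g[A\alpha_i,A\alpha'_i].
$$
The map $m$ is a submersion wherever $A$ has rank at least two.

Let $\mathcal A$ be the set of $A$ with $m(A)=0$ which have rank at least two on $V\cap V'$ whenever $V$ and $V'$ are equal or joined pieces. The equation $m(A)=0$ says that the three coordinates of $A$ have vanishing cup products. Since $g\geq2$, a general pair of classes with vanishing cup product is independent on each of finitely many given planes. Taking the third coordinate to be zero, we see that $\mathcal A$ is nonempty. It is a manifold of dimension $6g-3$.

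By Lemma \ref{le:iet}(2), there are finitely many minimizing closed geodesics $\gamma$ such that the numbers $q_\gamma(A)=|A[\gamma]|^2$ determine the quadratic form $|A(\cdot)|^2$ on each piece. Suppose that $A,A'\in\mathcal A$ give the same numbers. Then $A'=R_VA$ on each piece $V$, for some $R_V\in\mathrm O(3)$. If $V$ and $V'$ are joined, $R_V^{-1}R_{V'}$ fixes $A(V\cap V')$ pointwise, which leaves at most two possibilities. The graph is connected by Lemma \ref{le:graph}, so the possible $A'$ lie in finitely many $\mathrm O(3)$-orbits.

The fibres of $(q_\gamma)_\gamma$ thus have dimension at most three, and this map has rank at least $6g-6$ somewhere. Choose $\gamma_1,\dots,\gamma_{6g-6}$ so that the image of $\mathcal A$ under $(q_{\gamma_i})_i$ has nonempty interior.

Given $A\in\mathcal A$, apply the implicit function theorem to
$$
(t,B)\longmapsto t^{-2}\log\prod_i\big[e^{tB\alpha_i},e^{tB\alpha'_i}\big],
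$$
which is analytic and equals $m(B)$ at $t=0$. We obtain representations $\rho_t$ into $\mathrm{SU}(2)$ with $\rho_t(\gamma)=\exp(tA[\gamma]+O(t^2))$. Hence
$$
\boxed{\,2-\tr\rho_t(\gamma)=t^2q_\gamma(A)+O(t^3).\,}
$$
If the functions $2-\tr\gamma_i$ satisfied a nonzero polynomial relation, the $q_{\gamma_i}$ would satisfy its homogeneous part of lowest degree. This is impossible.
\end{proof}

Let $K(X)\subset\mathbb C$ be the algebraic closure of the field generated by the traces of the holonomy of $X$. We call $X$ \textbf{generic} if $K(X)$ has transcendence degree $6g-6$ over $\Q$ and no $Y\in\B$ satisfies $K(Y)=K(X)$. In particular $X\notin\B$.

Almost every $X$ is generic. The first condition removes countably many proper subvarieties. If it holds and $K(Y)=K(X)$, then $X$ is the image of $Y$ under one of countably many analytic branches of algebraic maps defined over $\Q$. These branches send the null set $\B$ to null sets.

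\begin{lemma}\label{le:generic}
Let $X$ be generic, with a stable norm which does not split. Then every $Y$ having the same stable norm as $X$ is generic.
\end{lemma}

\begin{proof}
The character of $X$ lies in no proper subvariety defined over $\Q$. The traces at $X$ of the geodesics of Proposition \ref{pr:rank} therefore form a transcendence basis of $K(X)$. The length of each of these geodesics is the norm of an integral class, so it is the length on $Y$ of a multicurve with integer weights. Its trace thus belongs to $K(Y)$. We get $K(X)\subset K(Y)$, with equality because $K(Y)$ has transcendence degree at most $6g-6$.
\end{proof}

\section{Spiralling multicurves and connected charts}

In a connected chart, the whole holonomy can be read from exponentially small terms of the norm. Such terms were used for the Thurston metric of the punctured torus in \cite{dlrt}.

\begin{proposition}\label{pr:rigid}
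Let $X,Y\notin\B$, and suppose that $X$ has a connected chart. Then every equivalence $\Phi$ from $X$ to $Y$ is induced, up to sign, by an isometry.
\end{proposition}

\subsection{Computation along a closed geodesic}

Put $r=2g-1$. A \textbf{rose} is an embedded suspension of an exchange of $2g$ intervals, whose complement is a disc, and in which one letter is first in the top row and last in the bottom row. Let $\gamma$ be the loop through the band of that letter, and $\beta_1,\dots,\beta_r$ the loops through the other bands. They generate $\Gamma$, and their classes form a basis of $H_1(S;\Z)$.

We write classes as $N[\gamma]+k$, with $k=\sum k_i[\beta_i]$, and we put
$$
M=k_1+\dots+k_r,\qquad L=N+M.
$$
For positive weights, the exchange acts on $[0,L)$ and translates $[0,N)$ by $M$. The bands $\beta_i$ leave from $[N,L)$ and arrive in $[0,M)$.

Let $\eps=e^{-\ell(\gamma)}$. Normalize the holonomy so that
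$$
\gamma=\begin{pmatrix}\eps^{-1/2}&0\\0&\eps^{1/2}\end{pmatrix},\qquad
\beta_i=a_i\begin{pmatrix}1&x_i\\y_i&x_iy_i+a_i^{-2}\end{pmatrix}.
$$
The entry $a_i$ is nonzero, for otherwise $\beta_i$ would conjugate $\gamma$ to its inverse. We have $\eps^nx_i=-(\beta_i\gamma^n)^{-1}(0)$ and $\eps^ny_i=1/(\gamma^n\beta_i)(\infty)$. The stabilizers of $0$ and $\infty$ in $\Gamma$ are both generated by $\gamma$. Passing to homology, we deduce that
\begin{equation}\label{eq:distinct}
\eps^nx_i\neq\eps^mx_j\quad\text{and}\quad\eps^ny_i\neq\eps^my_j\qquad(i\neq j,\ n,m\in\Z).
\end{equation}
Define $c\in H^*$ by $c(\gamma)=\ell(\gamma)$ and $c(\beta_i)=2\log|a_i|$.

For positive $k_i$, define two step functions on $(0,M)$. Let $x(s)=x_i$ if the band $\beta_i$ arrives at $s$, and let $y(s)=y_i$ if the band $\beta_i$ leaves from $L-s$. Neither depends on $N$. Extend them to $\R$ by $x(s+M)=\eps x(s)$ and $y(s+M)=\eps y(s)$, and put
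$$
\Psi(k,L)=\int_0^Mx(s)\,y(L-s)\,ds.
$$
The function $\Psi$ is continuous and homogeneous of degree one, and $\Psi(k,L+M)=\eps\Psi(k,L)$.

\begin{lemma}\label{le:expansion}
Fix positive integers $k_i$. As the integer $N$ tends to infinity, the multicurve $\mu$ carried by the rose with class $N[\gamma]+k$ satisfies
$$
\boxed{\,\ell(\mu)=c([\mu])+2\Psi(k,L)+O(\eps^{2L/M}).\,}
$$
\end{lemma}

A related expansion, for products of parabolic matrices across a wide cylinder, is carried out in \cite[\S3]{the}.

\begin{proof}
Let $e(z)$ be the column vector $(1,z)$. Then
$$
\beta_i\gamma^n\,e(z)=\eps^{-n/2}a_i(1+\eps^nx_iz)\;e\Big(y_i+\frac{\eps^nz}{a_i^2(1+\eps^nx_iz)}\Big).
$$
Consider a cyclic word $W=\beta_{i_1}\gamma^{n_1}\cdots\beta_{i_m}\gamma^{n_m}$, with $m$ fixed and all $n_j\geq n$. For large $n$, each factor contracts a fixed interval of values of $z$ containing all the $y_i$ in its interior. So $W$ has an eigenvector for which the value of $z$ entering the $j$-th factor is $y_{i_{j+1}}+O(\eps^n)$. Taking twice the logarithm of the modulus of the eigenvalue gives
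\begin{equation}\label{eq:word}
\ell(W)=c(W)+2\sum_jx_{i_j}y_{i_{j+1}}\eps^{n_j}+O(\eps^{2n}).
\end{equation}

The strands of $\mu$ correspond to the unit subintervals of $[0,L)$. A strand arriving at $s\in[0,M)$ goes $n$ times through the band $\gamma$, where $s+nM\in[N,L)$, and then leaves through some $\beta_j$. Its contribution to the sum in \eqref{eq:word} is $x(s)\eps^ny(L-s-nM)=x(s)y(L-s)$. Summing over the strands gives the lemma.
\end{proof}

We next encode the corners of $\Psi$. Identify $\Z^r$ with the group of integral linear forms in $k$, so that $M\in\Z^r$. Let
$$
\mathcal R=\R[\Z^r]/(\eps t^M-1),
$$
where $t^u$ is the monomial attached to $u\in\Z^r$. As $M$ is primitive, $\mathcal R$ is a ring of Laurent polynomials in $r-1$ variables.

In $(0,M)$, the function $x$ takes the value $x_i$ on an interval $(u_i,u_i+k_i)$, and $y$ takes the value $y_i$ on an interval $(v_i,v_i+k_i)$. Here $u_i$ and $v_i$ are sums of some of the $k_j$ with $j\neq i$. Let $\xi_i$ and $\upsilon_i$ be the jumps of $x$ at $u_i$ and of $y$ at $v_i$. They do not depend on $k$, and they are nonzero by \eqref{eq:distinct}. Put
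$$
\Xi=\sum_i\xi_it^{u_i},\qquad\Upsilon=\sum_i\upsilon_it^{v_i}.
$$
One of the $u_i$ is zero, and the others form a basis of $\Z^r/\Z M$. In suitable variables, $\Xi$ is thus a polynomial of degree one with $r\geq3$ nonzero terms. It is therefore irreducible in $\mathcal R$, and so is $\Upsilon$.

Differentiating the convolution twice, we find
\begin{equation}\label{eq:corners}
\partial_L^2\Psi(k,\cdot)=\sum_{i,j}\sum_{n\in\Z}\eps^n\xi_i\upsilon_j\,\delta_{u_i+v_j+nM}.
\end{equation}
When the $k_i$ are rationally independent, distinct forms take distinct values. The measure \eqref{eq:corners} then determines the product $\Xi\Upsilon\in\mathcal R$, and in particular it is nonzero.

\subsection{Roses on the two surfaces}

We begin the proof of Proposition \ref{pr:rigid}, identifying the homology groups of $X$ and $Y$ by $\Phi$. By Lemma \ref{le:iet}(1) and (R), there is a rose on $X$ all of whose nonnegative weights give minimizers. We keep the notation above for it.

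The function $h\mapsto\lim_{N\to\infty}(\|N[\gamma]+h\|-N\ell(\gamma))$ is convex and bounded above by the norm. By Lemma \ref{le:expansion}, it agrees with $c$ on an open cone. Hence $c\leq\|\cdot\|$, and we may choose calibrations $f$ on $X$ and $f'$ on $Y$, both of period $c$.

We claim that $c(h)=\|h\|$ holds only for nonnegative multiples of $[\gamma]$. By \eqref{eq:word} and (C2), $\Lambda_f$ contains the Hausdorff limit of the closed geodesics $\beta_i\gamma^n$. This limit consists of $\gamma$ and a leaf spiralling onto $\gamma$ at both ends. A measured sublamination $\nu$ of $\Lambda_f$ not containing $\gamma$ is disjoint from this limit, hence from $\beta_i\gamma^n$ for large $n$. Its class is then orthogonal to a basis of $H$, so $\ell(\nu)=c([\nu])=0$. The claim follows from (C1).

On $Y$, the claim and the uniqueness of minimizers show that $\Lambda_{f'}$ has a single minimal sublamination. It is a closed geodesic $\gamma'$, of class $[\gamma]$ and length $\ell(\gamma)$. The other leaves are finite in number and spiral onto $\gamma'$ at both ends. Leaves on the same side of $\gamma'$ spiral in the same direction. So all leaves arrive on one side of $\gamma'$ and leave from the other.

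Fix positive integers $k_i$. By Lemma \ref{le:expansion} and (C2), the minimizer of $N[\gamma]+k$ on $Y$ is close to $\Lambda_{f'}$ for large $N$. It consists of parallel strands along the infinite leaves, joined by arcs which cross an annulus about $\gamma'$ while winding many times. These classes span $H$, and $Y\setminus\Lambda_{f'}$ is connected. There are therefore exactly $r$ infinite leaves, and the complement is a disc. Attaching these leaves to a common tie of the annulus, we obtain a rose on $Y$ which carries the minimizers in question for large $N$.

We use primes for the data of this second rose. We have $\eps'=\eps$, the forms $k'_i$ are a basis of $\Z^r$, and $L'=L+d$ for some $d\in\Z^r$. Apply Lemma \ref{le:expansion} on both surfaces. Letting $N$ tend to infinity first gives $c'=c$, and then
$$
\Psi(k,L)+O(\eps^{2L/M})=\Psi'(k',L')+O(\eps^{2L/M'}).
$$
For $k$ in an open dense cone, neither $\Psi(k,\cdot)$ nor $\Psi'(k',\cdot)$ vanishes identically. For integral $k$, both are affine between consecutive integers. Along suitable arithmetic progressions they are thus of the exact orders $\eps^{L/M}$ and $\eps^{L/M'}$. This forces $M'=M$.

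The difference $\Psi(k,L)-\Psi'(k',L')$ is now $O(\eps^{2L/M})$, and it is multiplied by $\eps$ when $L$ increases by $M$. So it vanishes, first for integral weights, and then for all weights by homogeneity and continuity. From \eqref{eq:corners} we conclude that
$$
\boxed{\,\Xi'\Upsilon'=t^d\,\Xi\Upsilon\quad\text{in }\mathcal R.\,}
$$

\subsection{Recovering the holonomy}

The four polynomials are irreducible. By unique factorization, $\Xi'$ is a unit times $\Xi$ or a unit times $\Upsilon$.

The second case reduces to the first. Replace $\Phi$ by $-\Phi$, reverse all the bands of the rose on $Y$, and reflect its interval. The generators are replaced by their inverses, which are simultaneously conjugate to their transposes. This exchanges $x'$ and $y'$.

We may therefore assume that
$$
\Xi'=\kappa t^u\Xi,\qquad\Upsilon'=\kappa^{-1}t^v\Upsilon,\qquad u+v=d,
$$
with $\kappa\in\R^*$ and $u,v\in\Z^r$. Take rationally independent positive $k_i$. The functions $x'(s)$ and $\kappa x(s-u)$ have the same jumps. Their difference is constant and is multiplied by $\eps$ under translation by $M$, so they are equal. Likewise $y'(s)=\kappa^{-1}y(s-v)$.

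Compare the intervals on which these functions are constant. After renumbering, we get $k'_i=k_i$, and there are integers $n_i,m_i$ such that
$$
u_i+u=u'_i+n_iM,\quad\eps^{n_i}x'_i=\kappa x_i,\qquad
v_i+v=v'_i+m_iM,\quad\eps^{m_i}y'_i=\kappa^{-1}y_i.
$$
By rational independence, the first and third equalities are identities between linear forms. Evaluate them at $[\beta_i]$, where $u_i,u'_i,v_i,v'_i$ vanish and $M=1$. We obtain $n_i+m_i=d([\beta_i])$.

The element $\tilde\beta_i=(\gamma')^{m_i}\beta'_i(\gamma')^{n_i}$ thus has the same coordinates $(k',L')$ as $[\beta_i]$, that is, the same homology class. Since $c'=c$, its upper left entry is $\pm a_i$. Its other two parameters are $\eps^{n_i}x'_i$ and $\eps^{m_i}y'_i$. In $\mathrm{PSL}_2(\R)$, therefore,
$$
\tilde\beta_i=J\beta_iJ^{-1},\qquad\gamma'=J\gamma J^{-1},\qquad J=\begin{pmatrix}\kappa&0\\0&1\end{pmatrix}.
$$
These elements generate the Fuchsian group of $Y$. Hence $J\in\mathrm{PGL}_2(\R)$ descends to an isometry from $X$ to $Y$, which induces $\Phi$. Proposition \ref{pr:rigid} is proved.

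\section{The Torelli problem}

\begin{proof}[Proof of Theorem B]
Let $X$ be generic, with somewhere dense extreme points. It has a connected chart, and its norm does not split. By Lemma \ref{le:generic}, $Y\notin\B$. Proposition \ref{pr:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be generic, with a norm which does not split. Suppose that infinitely many pairwise non-isometric surfaces $Y_n$ have the same stable norm as $X$.

Their systoles are bounded below. Indeed, a very short nonseparating geodesic would give a very short lattice vector. A multicurve crossing a separating geodesic crosses its collar in both directions. If the geodesic is very short, replacing two opposite crossings by arcs on the boundary of the collar shortens the multicurve within its class. No minimizing multicurve would then cross the geodesic, and the norm would split (compare \cite{mp}).

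By Mumford's compactness theorem, after changing markings and extracting, $Y_n$ converges to some $Y\in\T$. The equivalences from $X$ to $Y_n$ are bounded integer matrices, so we may assume that they are all equal. Then $\|\cdot\|_{Y_n}=\|\cdot\|_Y$ for all $n$, and $Y$ is generic by Lemma \ref{le:generic}.

Apply Proposition \ref{pr:rank} to $Y$, obtaining geodesics $\gamma_i$. The locus where their traces have dependent differentials lies in a proper subvariety defined over $\Q$, so it misses $Y$. Their lengths are therefore local coordinates at $Y$. On $Y$, each $\gamma_i$ is the unique shortest integral multicurve in its class. Since only finitely many integral multicurves have length below a given bound, this remains true on $Y_n$ for large $n$. Hence
$$
\ell_{Y_n}(\gamma_i)=\|[\gamma_i]\|_{Y_n}=\|[\gamma_i]\|_Y=\ell_Y(\gamma_i).
$$
So $Y_n=Y$ for large $n$, a contradiction.

Conversely, let $X\notin\B$ have a norm which splits as $P\oplus P'$. The class of a minimizing closed geodesic is extreme, so it lies in $P$ or in $P'$. Both cases occur, since these classes span $H$. Two such geodesics, one of each kind, form a minimizer together, and so are disjoint. The geodesics of the first kind therefore fill a proper subsurface, and a boundary curve $\sigma$ of this subsurface is crossed by no minimizing closed geodesic.

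Thus $X$ belongs to the closed set $Z_\sigma\subset\T$ of surfaces on which every integral class has a minimizing multicurve not crossing $\sigma$. Two points of $Z_\sigma$ that differ by a twist along $\sigma$ have the same stable norm. By Fubini's theorem in Fenchel--Nielsen coordinates, almost every point of $Z_\sigma$ lies on a twist line meeting $Z_\sigma$ in a set of positive measure. Such a set contains uncountably many isometry classes. As there are only countably many curves $\sigma$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $g=2$ and $X\notin\B$. If there is no connected chart, all pieces are planes. The graph of Lemma \ref{le:graph} then has at least two vertices and no edge between distinct vertices, so the norm splits. Theorem B therefore applies when the norm does not split, and Theorem A applies when it does.
\end{proof}

It remains to check that Theorem B has content in every genus.

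\begin{proposition}
There is a nonempty open subset of $\T$ in which every $X\notin\B$ has a connected chart.
\end{proposition}

\begin{proof}
Take an ideal $(4g-2)$-gon with a horoball at each vertex, such that consecutive horoballs are tangent and the others are disjoint. The regular polygon is an example, and the polygons near it admitting such horoballs depend on $4g-6$ parameters. Label the vertices alternately backward and forward, and orient each side towards its forward end.

Let $f$ be the minimum of the signed distances to the backward horoballs. Along a side, the signed distance to its own backward horoball is minus the signed distance to its forward horoball. The disjointness assumption shows that it realizes the minimum. So $f$ is $1$-Lipschitz and increases at unit speed along every side.

Glue opposite sides, respecting their orientations. This takes $2g-1$ parameters and gives a surface of genus $g-1$ with two ends, one forward and one backward. The form $df$ descends to it. Choose the parameters so that its period around an end is nonzero. The completion then has two closed boundary geodesics, along which $f$ increases at unit speed. By Stokes' formula they have equal lengths, and exactly one of them carries the boundary orientation. Glue them together with an arbitrary twist.

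We have described a continuous injective family with $6g-6$ parameters, hence an open subset of $\T$. Each of its surfaces has a lamination $\Lambda$, calibrated with some period $c$, whose complement is a polygon. It consists of a closed leaf $\gamma$ and of $2g-1$ spiralling leaves, and it defines a rose with loops $\gamma,\beta_i$. Closing up long segments of the leaves by short arcs across $\gamma$ shows that
\begin{equation}\label{eq:tight}
\ell(\beta_i\gamma^n)-c(\beta_i\gamma^n)\longrightarrow0.
\end{equation}

Suppose that $X\notin\B$. Let $h_n=N_n[\gamma]+k^{(n)}$, where $N_n\to\infty$ and the coordinates of $k^{(n)}$ lie in $[1,2]$. Choose calibrations $f_n$ of periods $c_n$ with $c_n(h_n)=\|h_n\|$. After normalizing and extracting, $f_n$, $c_n$ and $k^{(n)}$ converge to $f_\infty$, $c_\infty$ and $k$. From $c_n(h_n)\geq c(h_n)$ and $c_n(\gamma)\leq c(\gamma)$ we get $c_\infty(\gamma)=c(\gamma)$ and $c_\infty(k)\geq c(k)$. By \eqref{eq:tight}, $c_\infty(\beta_i)\leq c(\beta_i)$ for all $i$. Hence $c_\infty=c$.

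Now \eqref{eq:tight} and (C2) give $\Lambda\subset\Lambda_{f_\infty}$. Equality holds, because any further leaf would disconnect the polygon. So a thin neighbourhood of $\Lambda$ carries $\lambda(h_n)$ for large $n$. As the sequence was arbitrary, this neighbourhood carries the minimizers of an open set of classes. It is a connected chart.
\end{proof}

\end{document}
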